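\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\LARGE\bf The horoball Bernstein theorem for spacelike submanifolds of arbitrary codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, in every dimension and codimension, which horoballs of the pseudo-Grassmannian have the Bernstein property for complete spacelike submanifolds with parallel mean curvature vector. They are exactly the horoballs whose defining ray has a velocity of maximal rank. The Gauss map may even leave such a horoball at any sublinear rate, and this is optimal. These results extend the theorem of Cao--Shen--Zhu and Xin--Ye on hypersurfaces, and Xin's theorem on bounded Gauss maps. When the dimension or the codimension is at most two, we also find the optimal rate in terms of the pseudo-distance. As an application, we show that a complete spacelike surface with parallel mean curvature vector and Gauss image in an arbitrary horoball is a plane or a hyperbolic cylinder.
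\end{abstract}

\section{Introduction}

By the work of Calabi \cite{Ca} and Cheng--Yau \cite{CY}, an entire maximal hypersurface of the Minkowski space $\R^{m+1}_1$ is a hyperplane. Ishihara \cite{I} and Jost--Xin \cite{JX} obtained the corresponding results for spacelike $m$-submanifolds of the pseudo-Euclidean space $\R^{m+n}_n$ of index $n$. For nonzero constant mean curvature there are many entire solutions, as Treibergs \cite{Tr} showed. A Bernstein theorem then needs a further hypothesis, which is usually placed on the Gauss map $\gamma$.

For hypersurfaces, $\gamma$ takes values in hyperbolic space. Palmer \cite{Pa} and Xin \cite{X1} treated bounded Gauss images. Cao, Shen and Zhu \cite{CSZ} and Xin and Ye \cite{XY} proved that a complete spacelike hypersurface of constant mean curvature with Gauss image in a horoball is a hyperplane. More generally, the Main Theorem of \cite{CSZ} assumes $\gamma_m>e^g$ in the upper half-space model, where $e^{-g}$ is superharmonic. The possible Gauss images of hypersurfaces are described by Choi and Treibergs \cite{CT}, and the hypersurfaces themselves have been classified by Bonsante, Seppi and Smillie \cite{BSS}.

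Less is known in higher codimension. Xin \cite{X2} proved that a submanifold with parallel mean curvature vector is a plane if it is complete and its Gauss image is bounded; see also \cite[Theorem 4.1]{JX}. Dong \cite{D} reached the same conclusion for an entire graph $(x,f(x))$ with $\det(I-df^*df)^{-1/2}=o(|x|)$. Both hypotheses control the distance of $\gamma$ from a point. The one-sided results in higher codimension that we know of concern surfaces, such as \cite[Theorem 4.2]{CSZ} in $\R^4_2$.

In this paper we settle the horoball problem for all $m$ and $n$. Let $G$ be the space of spacelike $m$-planes in $\R^{m+n}_n$, and put $p=\min(m,n)$. The velocity of a unit speed geodesic ray $c$ issuing from $T\in G$ is a linear map $T\to T^\perp$. Let
\[
\lambda_1\ge\dots\ge\lambda_p\ge0,\qquad \sum\lambda_i^2=1,
\]
be its singular values. We call $\lambda$ the {\em type} of the Busemann function
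\[
b=\lim_{t\to\infty}\big(d(\,\cdot\,,c(t))-t\big)
\]
and of the horoballs $\{b\le \mbox{const}\}$. Our sign is opposite to that of \cite{CSZ}.

Let $X:M\to\R^{m+n}_n$ be a connected complete spacelike $m$-submanifold, and fix $o\in M$. We write $r$ for the intrinsic distance from $o$, and $z=\la X-X(o),X-X(o)\ra$ for the pseudo-distance function. Recall that $M$ is {\em pseudo-umbilical} if it is umbilical in the direction of its mean curvature vector.

\medskip
\noindent{\bf Main Theorem.} {\em Let $M$ be a complete spacelike $m$-submanifold of $\R^{m+n}_n$ with parallel mean curvature vector, and let $b$ be a Busemann function on $G$ of type $\lambda$ with $\lambda_p>0$. Then $M$ is an $m$-plane if one of the following conditions holds as $r\to\infty$.
\begin{itemize}
\item[\rm(a)] $b\circ\gamma\le-\lambda_p\,g+o(r)$ for some $g\in C^2(M)$ with $\Delta e^{-g}\le0$.
\item[\rm(b)] $e^{b\circ\gamma}=O(z^{a\lambda_p})$ for some $0<a<4/(m+4)$.
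\item[\rm(c)] $e^{b\circ\gamma}=o(z^{\lambda_p})$, and either $p\le2$, or the normal bundle is flat, or $M$ is pseudo-umbilical.
\end{itemize}
In particular, $M$ is an $m$-plane if its Gauss image lies in a horoball with $\lambda_p>0$.

Conversely, every horoball with $\lambda_p=0$ contains the Gauss image of a hyperbolic cylinder $\mathbb H^1\times\R^{m-1}$. For every $b$ with $\lambda_p>0$, the conclusion fails if $o(r)$ is replaced by $\varepsilon r$ in {\rm(a)}, for any $\varepsilon>0$, or if $o$ is replaced by $O$ in {\rm(c)}.}
\medskip

If $n=1$, then $\lambda_1=1$ and $e^{b\circ\gamma}=1/\gamma_m$ in a suitable half-space model. So (a) contains the Main Theorem of \cite{CSZ}, and (c) weakens the horoball condition $1/\gamma_m=O(1)$ to the optimal condition $1/\gamma_m=o(z)$. If $m=n=2$, then $G$ is a product of two hyperbolic planes, and the Busemann functions of the factors have $\lambda_1=\lambda_2$. So (a) also contains \cite[Theorem 4.2]{CSZ}. We have not been able to remove the additional alternative in (c) when $p\ge3$. Parts (a) and (b) need no such assumption.

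The argument of \cite{CSZ} uses a negative upper bound for the curvature of the target. When $p\ge2$ there is no such bound, and horospheres contain complete geodesics. Harmonicity of the Gauss map is then not enough. We use in addition the symmetry of the second fundamental form and the Ricci equation, and prove in Theorem 3.1 that
\[
\Delta\, e^{b\circ\gamma/\lambda_p}\ \ge\ mH^2\,e^{b\circ\gamma/\lambda_p},
\]
where $H$ is the length of the mean curvature vector. For $n=1$ this follows from the classical Jacobi equation for the unit normal. Parts (a) and (b) are deduced by the maximum principle, in the manner of \cite{CY,CSZ}. Part (c) needs a further iteration. Section 4 contains applications to graphs and to surfaces.

\section{Preliminaries}

For $T\in G$ put $N=T^\perp$, and write $v=v^T+v^N$ for $v\in\R^{m+n}_n$. On $N$ we use the positive definite product $(\,,)=-\la\,,\ra$. Adjoints and norms refer to the positive definite products on $T$ and $N$, and linear maps carry the Hilbert--Schmidt norm. For $v\in T$, the symbol $u\otimes v$ denotes the map $e\mapsto\la v,e\ra u$ on $T$.

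Let $h$ be the second fundamental form of $M$. Define the shape operators by $\la h^\nu e,e'\ra=(h(e,e'),\nu)$, and let $B=\sum_\alpha(h^\alpha)^2$, the sum being over an orthonormal normal frame. We always assume that $\vec H=\frac1m\tr h$ is parallel. If $H=|\vec H|>0$, we put
\[
\xi=\vec H/H,\qquad A=h^\xi .
\]
Then $\Delta X=mH\xi$, $d\xi=A$, and $A$ is a Codazzi tensor with
\[
\tr A=mH,\qquad |h|^2\ge|A|^2\ge mH^2 .
\]
Since $\xi$ is parallel, the Ricci equation shows that {\em $A$ commutes with all shape operators}. The Gauss equation gives
\begin{equation}\label{ric}
\Ric=B-mHA\ge-\tfrac14m^2H^2 .
\end{equation}
The Gauss map $\gamma(x)=T_xM$ is harmonic, and $d\gamma(e)=h(e,\cdot)$; see \cite{JX}.

Suppose that $M$ is complete. We shall use three known facts.

First, the orthogonal projection of $M$ to a spacelike $m$-plane does not decrease lengths, so it is a covering. Thus $M$ is the entire graph of a map whose differential has operator norm less than one, and $z\ge0$.

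Second, the estimate of Xin \cite{X2} (let the radius tend to infinity in \cite[(2.9)]{JX}) gives
\begin{equation}\label{bound}
\Lambda:=\sup_M|h|\le C(m,n)\,H .
\end{equation}
In particular, $M$ is a plane if $H=0$.

Third, let $\rho_x=(1+d(x,\cdot)^2)^{1/2}$. By (\ref{ric}), the Laplacian comparison theorem and Calabi's barrier argument at the cut locus, there is $C_0=C_0(m,H)>0$ with the following property. If $F\in C^2(M)$, $\varepsilon>0$, and $F-\varepsilon\rho_x$ has a local maximum at $y$, then
\begin{equation}\label{max}
|\nabla F|(y)\le\varepsilon,\qquad \Delta F(y)\le C_0\varepsilon .
\end{equation}

We turn to the Cartan--Hadamard manifold $G$. Its tangent space at $T$ is ${\rm Hom}(T,N)$. The geodesic with initial velocity $Y$ is $\exp(t\hat Y)T$, where $\hat Y=Y$ on $T$ and $\hat Y=Y^*$ on $N$. Put $\|v\|_T^2=|v^T|^2+|v^N|^2$. Suppose that $T'=\exp(\hat Y)T$ and that $Y$ has singular values $\theta_1\ge\dots\ge\theta_p$. Then the compatibly oriented unit $m$-vectors $\omega_T,\omega_{T'}$ and the two norms satisfy
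\begin{equation}\label{angles}
\la\omega_T,\omega_{T'}\ra=\prod_i\cosh\theta_i,\qquad
\|v\|_{T'}\le e^{\theta_1}\|v\|_T,\qquad \theta_1\le d(T,T').
\end{equation}

Let $W$ be a totally null subspace with basis $\ell_1,\dots,\ell_k$. Define a function on $G$ by
\[
L(T)=\log|\ell_1^T\wedge\dots\wedge\ell_k^T| .
\]
A change of basis adds a constant to $L$. The projection $W\to T$ is injective, and $\la v^T,w^T\ra=(v^N,w^N)$ for $v,w\in W$. So there is a partial isometry $J:T\to N$ which satisfies $Jv^T=-v^N$ for $v\in W$ and vanishes on the orthogonal complement of $W^T$. It determines orthogonal projections
\[
P=J^*J,\quad Q=I-P\quad\mbox{on }T,\qquad P'=JJ^*,\quad Q'=I-P'\quad\mbox{on }N .
\]

\noindent{\bf Lemma 2.1.} {\em For $Y\in{\rm Hom}(T,N)$ we have $dL(Y)=\tr(J^*Y)$ and}
\begin{equation}\label{hess}
\Hess L(Y,Y)=|Y|^2-|Q'YQ|^2-\tr\big((J^*Y)^2\big)\ \ge\ |J^*YQ|^2 .
\end{equation}

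\noindent{\bf Proof.} Choose a basis $e_a-\nu_a$ of $W$ with $e_a\in T$ orthonormal and $\nu_a=Je_a$. Its projections to $\exp(t\hat Y)T$ have the same Gram matrix as the vectors
\[
\big(\exp(-t\hat Y)(e_a-\nu_a)\big)^T=e_a+tY^*\nu_a+\tfrac12t^2Y^*Ye_a+O(t^3).
\]
With $u_{ab}=(Ye_a,\nu_b)$, that matrix is
\[
\delta_{ab}+t(u_{ab}+u_{ba})+t^2\big(\la Y^*\nu_a,Y^*\nu_b\ra+(Ye_a,Ye_b)\big)+O(t^3).
\]
Half the logarithm of its determinant is
\[
t\tr u+\tfrac12t^2\big(|P'Y|^2+|YP|^2-|u|^2-\tr u^2\big)+O(t^3).
\]
Here $\tr u=\tr(J^*Y)$, $|u|=|P'YP|$ and $\tr u^2=\tr((J^*Y)^2)$. This gives both formulas. The Hessian also equals $|P'YQ|^2+|Q'YP|^2+|u|^2-\tr u^2$, which gives the inequality.\eop

By the singular value decomposition, a ray of type $\lambda$ has the form
\begin{equation}\label{ray}
c(t)={\rm span}\big\{\cosh(\lambda_it)E_i+\sinh(\lambda_it)F_i\ \ (i\le p),\ \ E_{p+1},\dots,E_m\big\},
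\end{equation}
where $\{E_i\}$ and $\{F_\alpha\}$ are orthonormal bases of $c(0)$ and $c(0)^\perp$. Put $\ell_i=E_i+F_i$. Let $L_k,J_k,P_k$ be the objects above for $W_k={\rm span}(\ell_1,\dots,\ell_k)$. Note that $J_k=J_pP_k$. The next lemma is a case of the standard description of Busemann functions on symmetric spaces.

\medskip
\noindent{\bf Lemma 2.2.} {\em With $\lambda_{p+1}=0$, the Busemann function of $c$ is}
\[
b=\sum_{k=1}^p(\lambda_k-\lambda_{k+1})L_k .
\]

\noindent{\bf Proof.} Call the right side $f$. By Lemma 2.1 it is convex, and its gradient is $\sum_k\lambda_kJ_p(P_k-P_{k-1})$, where $P_0=0$. This has length one, so the flow lines of $-\nabla f$ are geodesics. Since $f(c(t))=-t$, one of them is $c$. By convexity the flow does not increase distances, so all flow lines are asymptotic to $c$. Hence $\nabla f=\nabla b$. Both functions vanish at $c(0)$.\eop

\section{The Proof of Main Theorem}

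The proof rests on the following local inequality.

\medskip
\noindent{\bf Theorem 3.1.} {\em Let $M$ be a spacelike $m$-submanifold of $\R^{m+n}_n$ with nonzero parallel mean curvature vector. Let $b$ be a Busemann function with $\lambda_p>0$, and put $\varphi=e^{b\circ\gamma/\lambda_p}$. Then
\begin{equation}\label{key}
\Delta\varphi\ge|A|^2\varphi\ge mH^2\varphi .
\end{equation}
If the normal bundle is flat, then $\Delta\varphi\ge|h|^2\varphi$.}
\medskip

We combine it with three lower bounds for the growth of subsolutions.

\medskip
\noindent{\bf Theorem 3.2.} {\em Let $M$ be as in Theorem 3.1 and complete, and let $\varphi$ be any positive $C^2$ function on $M$ with $\Delta\varphi\ge mH^2\varphi$.
\begin{itemize}
\item[\rm(i)] Suppose that $|\nabla\log\varphi|$ is bounded. If $\psi>0$ is $C^2$ and $\Delta\psi\le\mu\psi$ for a constant $\mu<mH^2$, then $\limsup_{r\to\infty}r^{-1}\log(\varphi/\psi)>0$.
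\item[\rm(ii)] If $M$ is pseudo-umbilical, then $\limsup_{r\to\infty}\varphi/z>0$.
\item[\rm(iii)] If the normal bundle is flat and $\Delta\varphi\ge|h|^2\varphi$, then $\limsup_{r\to\infty}\varphi/z>0$.
\end{itemize}}

\noindent{\bf Proof of Theorem 3.1.} By Lemma 2.2,
\begin{equation}\label{beta}
\beta:=b/\lambda_p=L_p+\sum_{k<p}c_kL_k,\qquad c_k\ge0 .
\end{equation}
Fix a point of $M$, with tangent space $T$ and normal space $N$, and an orthonormal basis $e_1,\dots,e_m$ of $T$. For any symmetric bilinear map $h:T\times T\to N$ put $Y_l=h(e_l,\cdot)$ and
\[
{\cal E}(h)=\sum_l\big(\Hess\beta(Y_l,Y_l)+d\beta(Y_l)^2\big).
\]
This does not depend on the basis. Since $\gamma$ is harmonic, $\Delta\varphi={\cal E}(h)\varphi$ when $h$ is the second fundamental form. We shall prove the following algebraic statement.

\medskip
$(*)$ {\em If $\xi\in N$ is any unit vector such that $A=h^\xi$ commutes with every $h^\nu$, then ${\cal E}(h)\ge|A|^2$.}
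\medskip

This gives (\ref{key}) at once. If the normal bundle is flat, choose the basis so that $h(e_i,e_j)=\delta_{ij}\eta_i$, and let $h_i(e,e')=\la e,e_i\ra\la e',e_i\ra\eta_i$. Then ${\cal E}(h)=\sum_i{\cal E}(h_i)$. Applying $(*)$ to each nonzero $h_i$, with $\xi=\eta_i/|\eta_i|$, we obtain ${\cal E}(h)\ge\sum|\eta_i|^2=|h|^2$.

To prove $(*)$, let $h'$ be the component of $h$ orthogonal to $\xi$. Then
\[
Y_l=\xi\otimes a_l+Y_l',\qquad a_l=Ae_l,\qquad Y_l'=h'(e_l,\cdot),
\]
and the hypothesis says that $h'(Ae,e')=h'(e,Ae')$. Fix $k\le p$, and drop the index $k$ from $J,P,Q,P',Q'$. Put
\[
D_k=\sum_l\Hess L_k(Y_l,Y_l),\qquad V_k=\sum_ldL_k(Y_l)\,e_l,
\]
\[
\zeta=J^*\xi,\qquad q=\sum_l\tr(J^*Y'_l)\,e_l,\qquad S_l=J^*Y_l'Q .
\]
Thus $V_k=A\zeta+q$. For every $v\in T$, the symmetry of $h'$ and the commutation give
\begin{equation}\label{comm}
\la q,Av\ra=\sum_l\big(Je_l,h'(e_l,Av)\big)=\sum_l\big(JAe_l,h'(e_l,v)\big)=\sum_l\la a_l,J^*Y_l'v\ra .
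\end{equation}

We expand $D_k$ by (\ref{hess}). The terms quadratic in $h'$ contribute at least $\sum|S_l|^2$. Since $|Q'\xi|^2=1-|\zeta|^2$, the terms quadratic in $A$ contribute
\[
|A|^2-(1-|\zeta|^2)|QA|^2-|A\zeta|^2=|PA|^2+|\zeta|^2|QA|^2-|A\zeta|^2 .
\]
For the mixed terms we use $Q'\xi=\xi-J\zeta$, the orthogonality of $h'$ to $\xi$, and (\ref{comm}). They contribute
\[
-2\sum_l(Q'\xi,Y_l'Qa_l)-2\sum_l\la a_l,J^*Y_l'\zeta\ra
=2\sum_l\la\zeta,S_la_l\ra-2\la q,A\zeta\ra .
\]
Adding $2\la A\zeta,V_k\ra=2|A\zeta|^2+2\la q,A\zeta\ra$, we find
\begin{equation}\label{one}
D_k+2\la A\zeta,V_k\ra\ge\sum_l\big(|S_l|^2+2\la\zeta,S_la_l\ra\big)+|PA|^2+|\zeta|^2|QA|^2+|A\zeta|^2 .
\end{equation}

Let $Z=J_p^*\xi$, and first take $k=p$. If $p=m$, then $Q=0$. If $p=n$, then $J\zeta=\xi$, so that $|\zeta|=1$ and $\la\zeta,S_la_l\ra=0$. In both cases (\ref{one}) yields
\begin{equation}\label{top}
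D_p+2\la AZ,V_p\ra\ge|A|^2+|AZ|^2 .
\end{equation}

Now take $k<p$. Since $J_k=J_pP_k$, we have $Z=\zeta+\zeta'$ with $\zeta=PZ$, $\zeta'=QZ$ and $|\zeta'|\le1$. By (\ref{comm}),
\begin{equation}\label{two}
2\la A\zeta',V_k\ra=2\la A\zeta,A\zeta'\ra+2\sum_l\la a_l,S_l\zeta'\ra .
\end{equation}
The endomorphisms $U_l=\zeta\otimes Qa_l+Pa_l\otimes\zeta'$ satisfy
\begin{align*}
\la S_l,U_l\ra&=\la\zeta,S_la_l\ra+\la a_l,S_l\zeta'\ra,\\
\sum_l|U_l|^2&=|\zeta|^2|QA|^2+|\zeta'|^2|PA|^2+2\la A\zeta,A\zeta'\ra .
\end{align*}
Hence the sum of (\ref{one}) and (\ref{two}) reads
\begin{equation}\label{low}
D_k+2\la AZ,V_k\ra\ge\sum_l|S_l+U_l|^2+(1-|\zeta'|^2)|PA|^2+|A\zeta|^2\ge0 .
\end{equation}

The same vector $AZ$ occurs in (\ref{top}) and (\ref{low}), so we may add these inequalities with the weights in (\ref{beta}). With $D=D_p+\sum c_kD_k$ and $V=V_p+\sum c_kV_k$, we get
\[
{\cal E}(h)=D+|V|^2\ge|A|^2+|V-AZ|^2 .
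\]
This proves $(*)$.\eop

\noindent{\bf Proof of Theorem 3.2.} (i) Let $F=\log(\varphi/\psi)$ and $C_1=\sup|\nabla\log\varphi|$. Then
\[
\Delta F\ge mH^2-\mu-|\nabla\log\varphi|^2+|\nabla\log\varphi-\nabla F|^2\ge mH^2-\mu-2C_1|\nabla F| .
\]
If the assertion fails, then $F-\varepsilon\rho_o$ attains its maximum for every $\varepsilon>0$. By (\ref{max}), $mH^2-\mu\le(C_0+2C_1)\varepsilon$. This is false for small $\varepsilon$.

(ii) Here $A=HI$, so $\xi-HX$ is constant. The function $t=-\la\xi,\xi(o)\ra$ therefore satisfies
\[
t=1+\tfrac12H^2z,\qquad \Delta t=mH^2t .
\]
If $\varphi=o(z)$, then $f=\varphi-\frac12\varphi(o)t$ is positive at $o$ and negative outside a compact set. At its maximum this contradicts $\Delta f\ge mH^2f$.

(iii) The proof has three steps.

\smallskip
{\em Step 1. There is $R>0$ with the following property. If $f\in C^2(M)$ satisfies $\Delta f\ge mH^2f$ on $\{f>0\}$, and $f(x)>0$, then $f(y)\ge4f(x)$ for some $y$ with $d(x,y)\le R$.}

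This step does not use the flatness of the normal bundle. Fix $0<\varepsilon<\frac12\min(1,mH^2/C_0)$, put $R=4/\varepsilon$, and normalize $f(x)=1$. Suppose that $f<4$ on the closed ball of radius $R$ about $x$. Then $f-\varepsilon\rho_x$ is negative on the boundary and exceeds $\frac12$ at $x$. At an interior maximum, (\ref{max}) gives $\frac12mH^2\le C_0\varepsilon$, a contradiction.

\smallskip
{\em Step 2. Comparison functions.} Let $\omega=e_1\wedge\dots\wedge e_m$ be the unit tangent $m$-vector of $M$, and put $\Theta_x(y)=\la\omega(x),\omega(y)\ra$. Write $h_{ij}=h(e_i,e_j)$. Differentiating twice gives
\begin{align*}
\Delta\omega=|h|^2\omega&+\sum_{i,l}e_1\wedge\dots\wedge(\nabla_lh)_{li}\wedge\dots\wedge e_m\\
&+2\sum_{i<j}\sum_le_1\wedge\dots\wedge h_{li}\wedge\dots\wedge h_{lj}\wedge\dots\wedge e_m,
\end{align*}
where the normal vectors stand in the places $i$ and $j$. The first sum vanishes by the Codazzi equation, because $\vec H$ is parallel. The second vanishes in a basis that diagonalizes $h$. Thus
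\begin{equation}\label{theta}
\Delta\Theta_x=|h|^2\Theta_x,\qquad \Theta_x(x)=1 .
\end{equation}
The Euclidean counterpart of this identity is used in \cite{SWX}. Write $\|\cdot\|_x$ for $\|\cdot\|_{\gamma(x)}$. By (\ref{angles}) and (\ref{bound}), we have $\Theta_x\ge1$ and
\begin{equation}\label{norms}
\|v\|_y\le2\Theta_x(y)\|v\|_x,\qquad \|v\|_y\le e^{\Lambda d(x,y)}\|v\|_x .
\end{equation}

{\em Step 3. Iteration.} We construct points $x_j$ and functions $f_j$ such that $\Delta f_j\ge|h|^2f_j$ and $\sigma_j:=f_j(x_j)>0$. Start with $x_0=o$ and $f_0=\varphi$. Given $x_j$ and $f_j$, set
\[
f_{j+1}=f_j-\tfrac12\sigma_j\Theta_{x_j}.
\]
By (\ref{theta}), $\Delta f_{j+1}\ge|h|^2f_{j+1}$ and $f_{j+1}(x_j)=\sigma_j/2$. Step 1 provides $x_{j+1}$ with $d(x_j,x_{j+1})\le R$ and $\sigma_{j+1}\ge2\sigma_j$. From
\[
\varphi(x_j)=\sigma_j+\tfrac12\sum_{i<j}\sigma_i\Theta_{x_i}(x_j)
\]
we obtain
\begin{equation}\label{chain}
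\varphi(x_j)\ge2^j\sigma_0,\qquad \sum_{i\le j}\Theta_{x_i}(x_j)\le\frac2{\sigma_0}\,\varphi(x_j).
\end{equation}
In particular $r(x_j)\to\infty$.

Let $v_i=X(x_{i+1})-X(x_i)$. This is the integral of the unit tangent vector of a geodesic of length at most $R$. So $\|v_i\|_{x_i}\le C_2:=Re^{\Lambda R}$ by (\ref{norms}), and
\[
|\la v_i,v_j\ra|\le\|v_i\|_{x_j}\|v_j\|_{x_j}\le2C_2^2\,\Theta_{x_i}(x_j).
\]
With $s_k=\sum_{j<k}\varphi(x_j)$, it follows from (\ref{chain}) that
\[
z(x_k)=\sum_{i,j<k}\la v_i,v_j\ra\le4C_2^2\sum_{j<k}\sum_{i\le j}\Theta_{x_i}(x_j)\le\frac{8C_2^2}{\sigma_0}\,s_k .
\]
If $\varphi=o(z)$, then $s_{k+1}-s_k=\varphi(x_k)=o(s_k)$, so $s_k$ grows subexponentially. This contradicts $s_{k+1}\ge2^k\sigma_0$.\eop

\noindent{\bf Proof of Main Theorem.} By (\ref{bound}) it suffices to show that $H=0$. Suppose that $H>0$, and let $\varphi=e^{b\circ\gamma/\lambda_p}$. Then (\ref{key}) holds, and $|\nabla\log\varphi|\le\Lambda/\lambda_p$.

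Condition (a) contradicts Theorem 3.2(i) with $\psi=e^{-g}$ and $\mu=0$.

Assume (b), and translate so that $X(o)=0$. Since $z\ge0$, we have $|X^N|\le|X^T|=\frac12|\nabla z|$. Hence
\[
\Delta z=2m+2mH\la X,\xi\ra\le2m+mH|\nabla z| .
\]
For a constant $\tau>0$ put $\psi=(\tau+z)^a$ and $u=|\nabla z|/(\tau+z)$. Then
\[
\frac{\Delta\psi}{\psi}\le\frac{2ma}{\tau}+amHu-a(1-a)u^2\le\frac{2ma}{\tau}+\frac{am^2H^2}{4(1-a)} .
\]
As $a<4/(m+4)$, the right side is less than $mH^2$ for large $\tau$. By (b), $\varphi/\psi$ is bounded. This again contradicts Theorem 3.2(i).

Assume (c), so that $\varphi=o(z)$. If $M$ is pseudo-umbilical or has flat normal bundle, this contradicts Theorem 3.2(ii) or (iii). We check that one of these two cases occurs when $p\le2$. If $m=1$, or if $n\le2$, all shape operators commute, since $A$ commutes with each of them. If $m=2$, the trace-free part of $A$ is a Codazzi tensor, and so it is the real part of a holomorphic quadratic differential. If it vanishes identically, $M$ is pseudo-umbilical. Otherwise $A$ has distinct eigenvalues on a dense set. There all shape operators are diagonal in an eigenbasis of $A$, so the normal bundle is flat.

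It remains to prove the converse statements. In the notation of (\ref{ray}), consider for $\kappa>0$ the hyperbolic cylinder
\[
X(y,s)=\sum_{i\le m,\ i\ne p}y_iE_i+\kappa^{-1}\big(\sinh(\kappa s)E_p+\cosh(\kappa s)F_p\big).
\]
It is complete, its normal bundle is flat, and its mean curvature vector is parallel and nonzero. Along it $L_k=0$ for $k<p$ and $L_p=-\kappa s$. Taking $o=(0,0)$, we have
\[
b\circ\gamma=-\lambda_p\kappa s,\qquad r^2=|y|^2+s^2,\qquad z=|y|^2+2\kappa^{-2}(\cosh\kappa s-1).
\]
If $\lambda_p=0$, the Gauss image lies in $\{b=0\}$. Moving the initial point of $c$ along its geodesic gives the same conclusion for every level of $b$. If $\lambda_p>0$, then $b\circ\gamma\le\lambda_p\kappa r$, where $\kappa$ is arbitrarily small, and $e^{b\circ\gamma}\le(2+\kappa^2z)^{\lambda_p}$.\eop

\section{Applications}

For $m=n$, one family of horoballs is described in null coordinates by a lower bound for a determinant. Give $\R^m\times\R^m$ the metric $\sum dx_i\,dy_i$. The graph of a smooth map $f:\R^m\to\R^m$ is spacelike exactly when $df+df^*$ is positive definite.

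\medskip
\noindent{\bf Corollary 4.1.} {\em Suppose that the graph of $f$ is spacelike with parallel mean curvature vector, and that $\inf\det(df+df^*)>0$. Then $f$ is affine.}

\medskip
\noindent{\bf Proof.} A spacelike $m$-submanifold with parallel mean curvature vector which is closed in the Euclidean topology is complete \cite[Theorem 3.3]{JX}. Let $W=\{0\}\times\R^m$. Up to additive constants, its function $L$ satisfies
\[
L\circ\gamma=\log|\nabla x_1\wedge\dots\wedge\nabla x_m|=-\tfrac12\log\det(df+df^*).
\]
By Lemma 2.2, $L/\sqrt m$ is, up to a constant, a Busemann function with $\lambda_1=\dots=\lambda_m$. So the Main Theorem applies.\eop

For surfaces we can also describe what happens in the horoballs that lack the Bernstein property. Surfaces with parallel mean curvature vector are studied in \cite{XY} as well, and special cases of the next theorem may overlap with results there.

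\medskip
\noindent{\bf Theorem 4.2.} {\em Let $M$ be a complete spacelike surface in $\R^{2+n}_n$ with parallel mean curvature vector. If its Gauss image lies in a horoball of any type, then $M$ is a plane or a hyperbolic cylinder $\mathbb H^1\times\R$ in an affine subspace $\R^3_1$.}

\medskip
\noindent{\bf Proof.} Suppose that $M$ is not a plane. Then $H>0$, and the Main Theorem forces $p=2$ and $\lambda=(1,0)$. By Lemma 2.2 there is a null vector $\ell\ne0$ such that $|\ell^T|=|\ell^N|$ is bounded on $M$.

We first show that the Gauss curvature $K$ is nonpositive. The rearrangement used here is modelled on Calabi's treatment of affine spheres \cite{Ca2}. The Simons identity for a spacelike surface with parallel mean curvature vector (cf.\ \cite{I,X2}) is
\[
\tfrac12\Delta|h|^2=|\nabla h|^2+\sum_{\alpha,\beta}(\tr h^\alpha h^\beta)^2+\sum_{\alpha,\beta}\big|[h^\alpha,h^\beta]\big|^2-2H\tr(AB).
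\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{\alpha,\beta}(\tr h^\alpha h^\beta)^2&=\sum_{i,j,k,l}(h_{ij},h_{kl})^2\ge\sum_{i,j,k,l}(h_{ij},h_{kl})(h_{jk},h_{li})\\
&=|B|^2-\tfrac12\sum_{\alpha,\beta}\big|[h^\alpha,h^\beta]\big|^2 .
\end{align*}
By (\ref{ric}), $B-2HA=KI$ and $|h|^2=4H^2+2K$. Hence $\Delta K\ge K|h|^2$. If $K$ were positive somewhere, repeated use of Step 1 in the proof of Theorem 3.2 would make it unbounded, contrary to (\ref{bound}). So $K\le0$, that is,
\begin{equation}\label{conv}
|h(e,\cdot)|^2\le2H\la Ae,e\ra\qquad\mbox{for all tangent vectors }e .
\end{equation}

Now let $w=\la\ell,\xi\ra$. Since $A$ is divergence free,
\[
|w|\le|\ell^T|,\qquad \nabla w=A\ell^T,\qquad \Delta w=\sum_{i,j}A_{ij}\la\ell,h_{ij}\ra .
\]
The field $\ell^T$ has no zeros, and we use an orthonormal frame with $e_1=\ell^T/|\ell^T|$. Suppose that $\delta=\sup w>0$. Since $w$ is bounded, (\ref{max}) gives a sequence of points along which
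\[
w\to\delta,\qquad |\nabla w|\to0,\qquad \limsup\Delta w\le0 .
\]
Along it $|Ae_1|\to0$, and hence $|h(e_1,\cdot)|\to0$ by (\ref{conv}). Therefore $|h_{22}-2H\xi|\to0$. As $|\ell^N|$ is bounded, we get $\Delta w\to4H^2\delta>0$, a contradiction. The same argument applies to $-\ell$, so $w\equiv0$.

It follows that $Ae_1=0$. By (\ref{conv}), $h(e_1,\cdot)=0$ and $h_{22}=2H\xi$. Thus $\nabla\ell^T=\la\ell,h\ra=0$, and $e_1$ is a constant vector of $\R^{2+n}_n$. The frame $e_1,e_2$ is parallel on $M$, so it is the coordinate frame of global Euclidean coordinates $(y,s)$. Finally
\[
de_2=2H\xi\,ds,\qquad d\xi=2He_2\,ds ,
\]
and integration gives the cylinder of Section 3 with $\kappa=2H$.\eop

Two questions remain open. The first is whether $e^{b\circ\gamma}=o(z^{\lambda_p})$ alone forces $M$ to be a plane when $p\ge3$ and $\lambda_p>0$. The second is whether, for $m\ge3$, a Gauss image in a horoball with $\lambda_p=0$ forces $M$ to split off a line, as it does in Theorem 4.2.

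\end{document}
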